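\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\ensuremath{{\mathbb{Z}}}}
\newcommand{\R}{\ensuremath{{\mathbb{R}}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tC}{\widetilde{C}}

\begin{document}

\title[]{On centralizers of finite subgroups of $Out(F_n)$: Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{20F65 (20E08, 20E36)}
\keywords{automorphism groups, free groups, centralizers, distortion}

\begin{abstract}
If $Q$ is a finite subgroup of $Out(F_n)$, let $C(Q)$ denote its
centralizer. In mapping class groups such centralizers are undistorted, by a
theorem of Rafi and Schleimer. We show that $C(Q)$ can be exponentially
distorted for every $n \geq 3$, and that it is never worse. We determine the
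distortion when $Q$ has prime order and $n \geq 4$, and when $Q$ is the deck
group of a regular cover. The preimage of $C(Q)$ in $Aut(F_n)$ is
exponentially distorted for every noncentral $Q$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Recall that if $H \leq \Gamma$ are finitely generated groups with word
lengths $\ell_H$ and $\ell_\Gamma$, then the {\em distortion} of $H$ is
$$\delta(L) = \max \{ \ell_H(h) : h \in H,\ \ell_\Gamma(h) \leq L \}.$$
The subgroup is {\em undistorted} if $\delta$ grows at most linearly, and
{\em exponentially distorted} if $a^L \leq \delta(L) \leq b^L$ for some
$a,b>1$ and all large $L$. Rafi and Schleimer \cite{rs} proved that lifting
to a finite cover embeds one mapping class group quasi-isometrically in
another. In particular, centralizers of finite subgroups of mapping class
groups are undistorted. We answer the corresponding question for $Out(F_n)$.

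Let $F=F_n$ with $n \geq 2$, and let $Q$ be a nontrivial finite subgroup of
$Out(F)$. Write $C(Q)$ for its centralizer, and write $G$ and $\tC(Q)$ for
the preimages of $Q$ and $C(Q)$ in $Aut(F)$. Identifying $F$ with $Inn(F)$,
we have $G/F=Q$. Let $\kappa(G)$ be the number of factors, including the
infinite cyclic ones, in a Grushko decomposition of $G$. Let $W_k$ be the
free product of $k$ copies of $\Z/2$. For example, if $Q$ is generated by a
{\em hyperelliptic involution} $\iota$, which inverts every element of a
basis, then $G \cong W_{n+1}$. Our results are these:

\begin{thm} \label{thm:out}
The distortion of $C(Q)$ in $Out(F_n)$ is at most exponential. If
$\kappa(G) \geq 3$, then $C(Q)$ is exponentially distorted, provided that
$G \not\cong W_3$ and that $Q$ is not generated by a hyperelliptic involution
of $F_3$.
\end{thm}

\begin{thm} \label{thm:prime}
Suppose that $Q$ has prime order, or that $G$ is a free product of finite
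and infinite cyclic groups. Suppose also that $Q$ is not generated by a
hyperelliptic involution of $F_3$. Then $C(Q)$ is undistorted in $Out(F_n)$
if $\kappa(G)=2$ or $G \cong W_3$, and is exponentially distorted otherwise.
\end{thm}

\begin{thm} \label{thm:aut}
If $Q$ is not central in $Out(F_n)$, then $\tC(Q)$ is exponentially
distorted in $Aut(F_n)$.
\end{thm}

The only $Q$ excluded from Theorem \ref{thm:aut} is
$\{\pm I\} \leq GL_2(\Z) = Out(F_2)$. We conjecture that the centralizer of
the hyperelliptic involution of $F_3$ is undistorted, but we have not proved
this. Nor do we determine the distortion of $C(Q)$ for every $Q$ of composite
order with $\kappa(G) \leq 2$, although Theorem \ref{thm:criterion} applies
to many of them.

Several earlier papers bear on the question. In \cite{kv} Krsti\'{c} and
Vogtmann show that the subcomplex fixed by $Q$ in the spine of outer space
\cite{cv} is contractible, and that $C(Q)$ acts on it properly and
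cocompactly. Our theorems therefore also describe the distortion of this
subcomplex in the spine. Guirardel and Levitt \cite{gl} study fixed sets in
general deformation spaces, and Andrew, Guerch, Horbez, and Wade \cite{aghw}
study finiteness properties of other centralizers in $Out(F_n)$.
Alibegovi\'{c} \cite{a} and Wigglesworth \cite{w} prove that cyclic and
abelian subgroups are undistorted, and Hamenst\"{a}dt and Hensel \cite{hh}
do the same for mapping class groups of once-punctured surfaces. Closest to
our work is that of Handel and Mosher \cite{hm}, who decide which stabilizers
of free factor systems are distorted and show that stabilizers of free
splittings are not.

Section 2 sets up the complexes of trees that we use, and section 3 compares
word lengths by means of a projection from \cite{hm}. The upper bounds are
proved in section 4. In section 5 we bound word lengths from below by
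quasimorphisms, and in section 6 we deduce Theorem \ref{thm:aut}. Sections 7
and 8 contain the proofs of Theorems \ref{thm:out} and \ref{thm:prime},
followed by examples.

\section{Preliminaries}\label{prelim}

Write $f \preceq g$ if $f \leq Cg+C$ for a constant $C$ which may depend on
the groups involved but not on the element being measured. Homomorphisms
between finitely generated groups are Lipschitz, and those with finite kernel
and finite index image are quasi-isometries. We use both facts freely.
Conjugation by $w$ is $\ad_w(x)=wxw^{-1}$.

If $N$ is a normal subgroup of finite index in a finitely generated group
$P$, let $Aut(P,N)$ consist of the automorphisms which preserve $N$ and
induce the identity on $P/N$. It has finite index in $Aut(P)$ and contains
$\ad_w$ for all $w \in N$.

\begin{lem} \label{lem:identify}
Conjugation gives an isomorphism $\tC(Q) \to Aut(G,F)$, whose inverse is
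restriction to $F$. The induced map $C(Q) \to Out(G)$ has finite kernel and
finite index image.
\end{lem}

\begin{proof}
Conjugation by $\alpha \in \tC(Q)$ preserves $G$, acts on $F$ as $\alpha$,
and is trivial on $Q$. Conversely, let $\theta \in Aut(G,F)$ and
$\alpha = \theta|_F$. Applying $\theta$ to the identity $gxg^{-1}=g(x)$,
where $g \in G$ and $x \in F$, gives $\theta(g) = \alpha g \alpha^{-1}$.
Hence $\alpha \in \tC(Q)$. If $\theta=\ad_g$ then $\alpha = g$, so the kernel
of $C(Q) \to Out(G)$ lies in $Q$.
\end{proof}

By a {\em virtually free} group we mean a finitely generated group with a
nonabelian free subgroup of finite index. From here through Proposition
\ref{prop:fold}, $G$ is any virtually free group and $F$ is a free normal
subgroup of finite index.

A {\em proper $G$-tree} is a simplicial tree on which $G$ acts cocompactly
with finite stabilizers, possibly with inversions. Such trees exist for every
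finitely generated group with a free subgroup of finite index \cite{kps}.
They are locally finite and quasi-isometric to $G$, so their ends are
identified with $\partial G$. For $\theta \in Aut(G)$, let $T^\theta$ be the
tree $T$ with $g$ acting as $\theta(g)$. A {\em collapse} $T \to T'$ of
proper $G$-trees is an equivariant map which contracts each component of an
invariant subforest to a point. These components are necessarily finite.

If $A \leq G$ is virtually free, let $T_A$ be the minimal $A$-invariant
subtree of $T$. It is the union of the axes of the elements of $A$, and is a
proper $A$-tree. Its vertices of valence at least $3$ are called
{\em natural}, and they cut it into {\em natural edges}. Let $\bar T_A$ be
$T_A$ with this cell structure. For $\xi \in \partial G - \partial A$, let
$\pi_T(\xi)$ be the point at which rays from $T_A$ to $\xi$ leave $T_A$.

\begin{lem} \label{lem:collapse}
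Let $f: T \to T'$ be a collapse. Then $f(T_A)=T'_A$, natural vertices go to
natural vertices, and each natural edge goes onto a natural edge or vertex.
Thus $f$ induces a collapse, possibly trivial, $\bar T_A \to \bar T'_A$.
Moreover $f(\pi_T(\xi)) = \pi_{T'}(\xi)$.
\end{lem}

\begin{proof}
The map $f$ takes axes onto axes, so $f(T_A)=T'_A$. The preimage in $T_A$ of
a vertex is a finite subtree. At least three edges of $T_A$ leave this
subtree if it contains a natural vertex, and exactly two leave it otherwise.
This proves the assertions about natural cells. Finally, $f$ is a bijection
from the uncollapsed edges of $T$ to the edges of $T'$. So the ray from
$\pi_T(\xi)$ to $\xi$ maps onto a ray which starts in $T'_A$ and contains no
edge of $T'_A$.
\end{proof}

Let $K(G)$ be the graph whose vertices are the proper $G$-trees with all
valences at least $3$, up to equivariant isomorphism, and whose edges are the
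collapses. Let $L(G)$ be the graph whose vertices are the pairs $(T,v)$, with
$T \in K(G)$ and $v$ a vertex of $T$. Join $(T,v)$ to $(T,v')$ when $v$ and
$v'$ are adjacent, and to $(T',f(v))$ when $f:T \to T'$ is a collapse. The
group $Aut(G)$ acts by $(T,v)^\theta = (T^\theta,v)$, and $Out(G)$ acts on
$K(G)$. Pointed complexes of this kind appear in \cite{hv} for free groups
and in \cite{cgj} for free products of finite groups. The following is well
known (cf. \cite{kv,gl}).

\begin{prop} \label{prop:models}
The groups $Out(G)$ and $Aut(G)$ are finitely generated. For fixed
$T \in K(G)$ and $X \in L(G)$, we have
$$\ell_{Out(G)}(\theta) \preceq d(T,T^\theta) \preceq \ell_{Out(G)}(\theta),
\qquad
\ell_{Aut(G)}(\theta) \preceq d(X,X^\theta) \preceq \ell_{Aut(G)}(\theta).$$
\end{prop}

\begin{proof}
We check the hypotheses of the \v{S}varc-Milnor lemma. Forester \cite{f}
shows that cocompact $G$-trees without inversions and with the same elliptic
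subgroups are joined by a finite sequence of collapses and their inverses,
none of which changes the elliptic subgroups. Apply this to barycentric
subdivisions, and then use Lemma \ref{lem:collapse} with $A=G$. It follows
that $K(G)$, and hence $L(G)$, is connected.

An $F$-equivariant isomorphism $h$ between trees in $K(F)$ is determined by
its effect on ends, and so is unique. If they are $G$-trees, this gives
$g^{-1}hg=h$ for all $g \in G$. So $K(G)$ is a subgraph of $K(F)$, which is
the $1$-skeleton of the spine of outer space and is locally finite.
Consequently $L(G)$ is locally finite too.

The barycentric subdivision of $T \in K(G)$ gives a graph of groups with at
most $6\,\mathrm{rank}(F)$ edges and with groups of order at most $[G:F]$.
There are finitely many of these, so both actions are cocompact. If $\theta$
fixes $(T,v)$, then it preserves each of the finite sets
$\{g : d(v,gv) \leq r\}$, one of which generates $G$. So stabilizers in
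$Aut(G)$ are finite. Since $T/G$ is finite, so are stabilizers in $Out(G)$.
\end{proof}

\section{The projection of Handel and Mosher}\label{projection}

Handel and Mosher \cite{hm} construct Lipschitz retractions by passing to the
minimal subtree of a free factor. We need the same construction for an
arbitrary virtually free subgroup. If $\theta \in Aut(P)$, let $\theta \ast 1$
be its extension to $P \ast B$ by the identity on $B$.

\begin{prop} \label{prop:projection}
Let $G = P \ast B$ be virtually free with $B \neq 1$, and let $A \leq P$ be
virtually free. Then for $\theta \in Aut(P)$ with $\theta(A)=A$,
$$\ell_{Aut(A)}(\theta|_A) \preceq \ell_{Out(G)}(\theta \ast 1).$$
\end{prop}

\begin{proof}
Let $\Omega \subset \partial G$ be the set of limits of elements whose normal
form begins with a letter of $B - \{1\}$. It is nonempty and is preserved by
every $\theta \ast 1$. Form a proper $G$-tree $U$ from the Bass-Serre tree of
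$P \ast B$ by replacing its vertices with copies of a proper $P$-tree and a
proper $B$-tree. The edge joining the copies fixed by $P$ and by $B$
separates $U_A$ from $\Omega$. Therefore $\Omega$ misses $\partial A$ and
$\pi_U$ is constant on $\Omega$.

Fix $\xi \in \Omega$. For a proper $G$-tree $T$, let $\rho(T)$ be the set of
vertices $(\bar T_A, v)$ of $L(A)$ such that $v$ is an endpoint of a natural
edge containing $\pi_T(\xi)$. This set is nonempty, has diameter at most $2$,
and depends only on $\bar T_G \in K(G)$. If $f: T \to T'$ is a collapse and
$(\bar T_A,v) \in \rho(T)$, then $(\bar T'_A,f(v)) \in \rho(T')$ by Lemma
\ref{lem:collapse}. So if $T, T' \in K(G)$ are at distance $L$, then
$\rho(T) \cup \rho(T')$ has diameter at most $3L+2$.

The minimal $A$-subtree of $U^{\theta \ast 1}$ is $U_A$, with the action
twisted by $\theta|_A$. The end $\xi$ of $U^{\theta \ast 1}$ is the end
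$(\theta \ast 1)(\xi) \in \Omega$ of $U$. Hence
$\rho(U^{\theta \ast 1}) = \rho(U)^{\theta|_A}$, and Proposition
\ref{prop:models} gives the inequality.
\end{proof}

As in \cite{cgj}, we pass from $Aut$ to $Out$ by adjoining a free factor
$\Z/2$.

\begin{cor} \label{cor:projection}
If $A \leq G$ are virtually free, then for $\theta \in Aut(G)$ with
$\theta(A)=A$,
$$\ell_{Aut(A)}(\theta|_A) \preceq \ell_{Out(G \ast \Z/2)}(\theta \ast 1)
\preceq \ell_{Aut(G)}(\theta).$$
\end{cor}

\begin{proof}
The first inequality is Proposition \ref{prop:projection}, and the second
holds because $\theta \mapsto \theta \ast 1$ is a homomorphism.
\end{proof}

\section{Upper bounds}\label{upper}

For $\theta \in Aut(G)$, let $\|\theta\|$ be the maximum of
$\ell_G(\theta(g))$ as $g$ ranges over a fixed finite generating set. The
next proof is the folding argument of Stallings \cite{s}, in the equivariant
form of Bestvina and Feighn \cite{bf}.

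\begin{prop} \label{prop:fold}
If $G$ is virtually free, then $\ell_{Aut(G)}(\theta) \preceq \|\theta\|$.
\end{prop}

\begin{proof}
It suffices to show $\ell_{Out(G)}(\theta) \preceq \|\theta\|$, since we may
then apply this to $G \ast \Z/2$ and use Corollary \ref{cor:projection} with
$A=G$.

Let $T$ be a minimal proper $G$-tree without inversions, and fix a vertex
$x$. For each $v$ in a set of representatives of the vertex orbits, the
finite group $\theta(G_v)$ fixes a vertex $f(v)$ in the convex hull of
$\theta(G_v)x$, and $d(x,f(v)) \preceq \|\theta\|$. Extend $f$ to an
equivariant map $T \to T^\theta$ which is linear on edges. Every edge is a
translate of one of finitely many edges $[v,gv']$, with $v,v'$
representatives, so its image has length $\preceq \|\theta\|$. Collapse the
edges whose image is a point and subdivide the others. We get a proper
$G$-tree $T_1$, with $m \preceq \|\theta\|$ $F$-orbits of edges, and an
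equivariant map $f_1 : T_1 \to T^\theta$ taking edges to edges.

Suppose $f_i: T_i \to T^\theta$ has been defined. If it is injective, then it
is an isomorphism by minimality. Otherwise two distinct edges $e,e'$ with the
same initial vertex have the same image. No edge occurs in $Ge \cup Ge'$ with
both orientations, because $T^\theta$ has no inversions. Cut each of these
edges in half, and identify the first half of $ge$ with that of $ge'$ for all
$g \in G$. Collapsing the first halves in the resulting graph $\hat T$ gives
back $T_i$, and the collapsed pieces are stars, so $\hat T$ is a proper
$G$-tree. Collapsing the second halves instead gives the tree $T_{i+1}$
obtained from $T_i$ by identifying each $ge$ with $ge'$. The map $f_i$
induces $f_{i+1}: T_{i+1} \to T^\theta$, so $T_{i+1}$ is proper.

Since $F$ acts freely on $T^\theta$, the edges $e$ and $e'$ lie in different
$F$-orbits. The process therefore stops after at most $m$ steps. By Lemma
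\ref{lem:collapse}, the distance in $K(G)$ from $\bar T_G$ to
$\bar T_G^{\,\theta}$ is at most $2m+1$.
\end{proof}

From now on $F$, $Q$, and $G$ are as in the introduction.

\begin{thm} \label{thm:upper}
The subgroups $\tC(Q) \leq Aut(F)$ and $C(Q) \leq Out(F)$ have at most
exponential distortion.
\end{thm}

\begin{proof}
Let $\alpha \in \tC(Q)$ have length $L$ in $Aut(F)$, and let $\theta$ be the
corresponding automorphism of $G$. For a generator $g$ of $G$ we have
$\theta(g) = ug$, where $u \in F$ and $\ad_u = \alpha g \alpha^{-1} g^{-1}$
in $Aut(F)$. Thus $\ell_{Aut(F)}(\ad_u) \preceq L$, and there is a constant
$b$ such that $\ell_F(uxu^{-1}) \preceq b^L$ for each basis element $x$.
As $n \geq 2$, one of the words $uxu^{-1}$ is reduced as written. Hence
$\|\theta\| \preceq b^L$, and $\ell_{\tC(Q)}(\alpha) \preceq b^L$ by Lemma
\ref{lem:identify} and Proposition \ref{prop:fold}. For $C(Q)$, lift a
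shortest word from $Out(F)$ to $Aut(F)$.
\end{proof}

\section{Quasimorphisms}\label{quasi}

Let $A$ be virtually free, and fix a vertex $x_0$ in a proper $A$-tree. Each
triple $\tau$ of distinct points of $\partial A$ spans a tripod. Choose
$c(\tau) \in A$ so that $c(\tau)x_0$ is as close as possible to its center.
Every automorphism of $A$ induces a quasi-isometry of the tree, and so takes
centers of tripods to within bounded distance of centers of tripods. Hence,
given a finite symmetric generating set of $Aut(A)$, there is a finite set
$E \subset A$ such that
\begin{equation} \label{eq:center}
c(w\tau) \in w\,c(\tau)E \quad \hbox{and} \quad
c(\sigma\tau) \in \sigma(c(\tau))E
\end{equation}
for all $\tau$, all $w \in A$, and all generators $\sigma$. This use of
triples is due to Mosher \cite{m}.

A {\em quasimorphism} is a function $q : A \to \R$ whose defect
$$D = \sup_{g,h} |q(gh)-q(g)-q(h)|$$
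is finite. We always require that $q(g^k)=kq(g)$ for $k \in \Z$. Call $q$
{\em tame} if it is bounded on every $Aut(A)$-orbit in $A$. It is enough to
check this on the orbits of the elements of a generating set. Quasimorphisms
of this kind are used in \cite{bst} and \cite{bm} to estimate
$Aut(A)$-invariant norms on $A$. They also estimate word length in $Aut(A)$.

\begin{lem} \label{lem:tame}
If $q$ is tame, then $|q(w)| \preceq \ell_{Aut(A)}(\ad_w)$ for $w \in A$.
\end{lem}

\begin{proof}
Write $\ad_w = \sigma_L \cdots \sigma_1$ as a product of generators, and set
$\theta_i = \sigma_i \cdots \sigma_1$. Fix a triple $\tau$ and let
$u_i = \theta_i^{-1}(c(\theta_i \tau))$. By (\ref{eq:center}) there are
$e_i \in E$ with $u_i = u_{i-1}\theta_i^{-1}(e_i)$. We have $u_0=c(\tau)$.
Since $\ad_w$ acts on $\partial A$ as $w$ does,
$$u_L = w^{-1}c(w\tau)w = c(\tau)ew$$
for some $e \in E$. Thus
$$w = e^{-1}\theta_1^{-1}(e_1) \cdots \theta_L^{-1}(e_L).$$
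If $|q| \leq C$ on the orbits of the elements of $E$, then
$|q(w)| \leq (L+1)(C+D)$.
\end{proof}

\section{Inner automorphisms}\label{inner}

Suppose that $Q$ has prime order $p$. By a theorem of Dyer and Scott
\cite{ds},
\begin{equation} \label{eq:ds}
G = (\langle s_1 \rangle \times H_1) \ast \cdots \ast
(\langle s_k \rangle \times H_k) \ast
\langle t_1 \rangle \ast \cdots \ast \langle t_r \rangle,
\end{equation}
where the $s_i$ have order $p$, the $H_i$ are free (possibly trivial), and
the $t_i$ have infinite order. So $\kappa(G)=k+r$. This number is at least
$2$, because $F$ is nonabelian and has trivial centralizer in $G$.

If $k \geq 1$, we may arrange that all the $s_i$ lie in one coset of $F$, and
that the $H_i$ and $t_i$ lie in $F$. View (\ref{eq:ds}) as a graph of groups
with $r$ loops at the first vertex and an edge from it to each other vertex.
The cover corresponding to $F$ has $k$ vertices, with groups $H_i$, and $p$
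lifts of each edge. So $F$ has a basis consisting of bases of the $H_i$
together with
\begin{equation} \label{eq:basis}
s_i^j s_1^{-j} \quad (2 \leq i \leq k,\ 0<j<p), \qquad
s_1^j t_i s_1^{-j} \quad (1 \leq i \leq r,\ 0 \leq j<p).
\end{equation}

\begin{lem} \label{lem:cases}
Suppose $Q$ has prime order and is not central. Then there are two elements
$x,x'$ of a basis of $F$, a virtually free subgroup $A \leq G$ containing
them, and a tame quasimorphism $q$ on $A$ with $q(x)>0$.
\end{lem}

\begin{proof}
\noindent {\bf Case 1: } {\em $k=0$.}
Then $G$ is free. Choose a basis of $G$ in which exactly one element $b$ lies
outside $F$, and let $a$ be another element of this basis. The Schreier basis
of $F$ contains $a$ and $bab^{-1}$, so we may take $x=aba^{-1}b^{-1}$ and
$x'=a$. Let $A = \langle a,b \rangle$. Let $q(g)$ be the number of
occurrences of $aba^{-1}$, minus the number of occurrences of its inverse,
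in the reduced cyclic word representing $g$. This is a homogenized Brooks
quasimorphism (see \cite{c}), and $q(x)=1$. A cyclically reduced primitive
element of $A$ never involves both $a$ and $a^{-1}$ (see \cite{cmz}). So $q$
vanishes on the orbits of $a$ and $b$, and is tame.

\noindent {\bf Case 2: } {\em $k \geq 1$, and either $r \geq 1$ or some
$H_i \neq 1$.}
If $r \geq 1$, take $x=t_1$, $x'=s_1t_1s_1^{-1}$, and
$A = \langle s_1 \rangle \ast \langle x \rangle$. Otherwise $k \geq 2$ and we
may assume $H_1 \neq 1$. Take $x$ in the basis of $H_1$, $x'=s_2s_1^{-1}$,
and
$A = (\langle s_1 \rangle \times \langle x \rangle) \ast \langle s_2 \rangle$.
In either event $Hom(A,\Z)$ is generated by a homomorphism $q$ with $q(x)=1$.
Automorphisms of $A$ preserve $q$ up to sign, so $q$ is tame.

\noindent {\bf Case 3: }
{\em $G = \langle s_1 \rangle \ast \cdots \ast \langle s_k \rangle$.}
Take $A=G$. Quasimorphisms vanish on elements of finite order, so all
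quasimorphisms on $A$ are tame. If $x$ is an element of a hyperbolic group
and no positive power of $x$ is conjugate to its inverse, then some
quasimorphism is positive on $x$; see \cite{cf}. It remains to find such an
$x$ in a basis of $F$.

No nontrivial element of $F$ is conjugate in $F$ to its inverse. If $p$ is
odd and $g$ conjugates $x^m$ to $x^{-m}$, then so does $g^p \in F$. Hence any
basis element will do. If $p=2$, then $s_1$ inverts each element of the basis
$x_1, \ldots, x_n$ in (\ref{eq:basis}), and $n \geq 3$ since $Q$ is not
central. Take $x=x_1x_2x_3$. The cyclic words $x_1^{-1}x_2^{-1}x_3^{-1}$ and
$x_3^{-1}x_2^{-1}x_1^{-1}$ differ, and so do their $m$th powers. Therefore
$s_1x^ms_1^{-1}$ is not conjugate in $F$ to $x^{-m}$, as required.
\end{proof}

\begin{thm} \label{thm:inner}
If $Q$ is any finite noncentral subgroup of $Out(F)$, then there are
$y \in F$ and $\psi \in Aut(F)$ such that the elements $w_j=\psi^j(y)$
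satisfy
$$2^j \preceq \ell_{\tC(Q)}(\ad_{w_j}).$$
\end{thm}

\begin{proof}
Given two elements $y,z$ of a basis of $F$, let $\psi$ send $y$ to $yzy$ and
$z$ to $zy$, and fix the rest of the basis. Then $w_j$ is a positive word in
$y$ and $z$ of length at least $2^j$. We must choose $y$ and $z$.

First suppose that $Q$ has prime order, and take $x,x',A,q$ from Lemma
\ref{lem:cases}. Let $y=x^Nx'$ and $z=x^{N+1}x'$, which form a basis of
$\langle x,x' \rangle$. For large $N$, both $q(y)$ and $q(z)$ are at least
$D+1$. The value of $q$ on a positive word in $y$ and $z$ is then at least
the length of the word. By Lemma \ref{lem:tame}, Corollary
\ref{cor:projection}, and Lemma \ref{lem:identify},
$$2^j \leq q(w_j) \preceq \ell_{Aut(A)}(\ad_{w_j})
\preceq \ell_{Aut(G)}(\ad_{w_j}) \preceq \ell_{\tC(Q)}(\ad_{w_j}).$$

If $Q$ has a noncentral subgroup $Q_0$ of prime order, then
$\tC(Q) \leq \tC(Q_0)$, and the choice made for $Q_0$ also works for $Q$.
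Otherwise $n=2$, and $Q$ is a $2$-group of order at least $4$ whose only
involution is $-I$. It contains an element of order $4$, whose centralizer in
$GL_2(\Z)$ is finite. So $F$ has finite index in $\tC(Q)$, and any basis
$y,z$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Since $\ad_{w_j} = \psi^j \ad_y \psi^{-j}$, we have
$\ell_{Aut(F)}(\ad_{w_j}) \preceq j$. Now apply Theorems \ref{thm:inner} and
\ref{thm:upper}.
\end{proof}

\section{Distorted centralizers}\label{distorted}

Inner automorphisms are invisible in $Out(F)$, so we replace them by partial
conjugations. Suppose $G = P \ast B$ with $B \neq 1$, and let $P' = P \cap F$.
For $w \in P'$, let $\tau_w \in Aut(G,F)$ be the identity on $P$ and
conjugation by $w$ on $B$. In the cover corresponding to $F$, the
automorphism $\tau_w$ breaks into $|Q|$ pieces. Each piece can be shortened
separately by conjugation, as transvections are in \cite{bv1}.

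\begin{lem} \label{lem:short}
If $y \in P'$, $\psi \in Aut(P')$, and $w_j = \psi^j(y)$, then
$\ell_{Aut(F)}(\tau_{w_j}|_F) \preceq j$.
\end{lem}

\begin{proof}
Let $X_P$ and $X_B$ be aspherical complexes with fundamental groups $P$ and
$B$. Form $X$ by joining their basepoints with an edge $e$, and base $X$ at
the initial point of $e$, in $X_P$. Then $\tau_w$ is induced by a map which
fixes $X_P \cup X_B$ and sends $e$ to the path $we$.

Let $\hat X$ be the regular cover corresponding to $F$, and let
$e_1, \ldots, e_d$ be the lifts of $e$. Let $v_i$ be the initial point of
$e_i$, with $v_1$ the basepoint, and let $Y_i$ be the component of the
preimage of $X_P$ containing $v_i$. Because $F$ is normal, the covering
identifies $\pi_1(Y_i,v_i)$ with $P'$ for every $i$. Let $h_i(w)$ be the
self-map of $\hat X$ which sends $e_i$ to $we_i$ and fixes everything else.
It is a homotopy equivalence with inverse $h_i(w^{-1})$, and
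$h_1(w) \cdots h_d(w)$ induces $\tau_w|_F$.

Choose a tree in $Y_i$ containing all of the points $v_l$ which lie in $Y_i$.
There is a self homotopy equivalence of $Y_i$, relative to this tree, which
induces $\psi$ on $\pi_1(Y_i,v_i)$. Extend it by the identity to a homotopy
equivalence $\Psi_i$ of $\hat X$. The maps $\Psi_i h_i(w)$ and
$h_i(\psi(w))\Psi_i$ agree off $e_i$ and send $e_i$ to homotopic paths. All
of these maps fix $v_1$, so in $Aut(F)$ we have
$$\tau_{w_j}|_F = \prod_{i=1}^d \Psi_i^{j}\, h_i(y)\, \Psi_i^{-j}.$$
The length of this product is linear in $j$.
\end{proof}

\begin{thm} \label{thm:criterion}
Suppose that $G = P \ast B$ with $B \neq 1$, that $P'=P \cap F$ is
nonabelian, and that the image $R$ of $P$ in $Out(P')$ is not central. Then
$C(Q)$ is exponentially distorted in $Out(F)$.
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:inner} to $R \leq Out(P')$ to obtain
$w_j = \psi^j(y) \in P'$. Restriction is a homomorphism
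$Aut(P,P') \to \tC(R)$, so $2^j \preceq \ell_{Aut(P)}(\ad_{w_j})$. The
automorphisms $\tau_{w_j}^{-1}$ and $(\ad_{w_j}|_P) \ast 1$ have the same
class in $Out(G)$. By Proposition \ref{prop:projection} with $A=P$ and Lemma
\ref{lem:identify},
$$2^j \preceq \ell_{Out(G)}(\tau_{w_j}) \preceq \ell_{C(Q)}(\tau_{w_j}|_F).$$
Lemma \ref{lem:short} now shows that the distortion is at least exponential,
and Theorem \ref{thm:upper} shows that it is at most exponential.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:out}]
The first assertion is Theorem \ref{thm:upper}. For the second, let
$G = G_1 \ast \cdots \ast G_\kappa$ be a Grushko decomposition with
$\kappa \geq 3$. Let $P$ be the free product of at least two, but not all, of
the $G_i$, and suppose $P \not\cong W_2$. Then $P'$ is nonabelian. Its
centralizer in $P$ is a finite normal subgroup of a free product, and so is
trivial. Thus $R \cong P/P'$, and $P$ is the preimage of $R$ in $Aut(P')$.
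It follows that Theorem \ref{thm:criterion} applies unless $P \leq F$, or
$P \cong W_3$ and $[P:P']=2$.

Suppose that some $G_i$ is not of order $2$. Since $Q \neq 1$, some $G_j$ is
not contained in $F$. Take $P$ to be a free product of two factors which
include $G_i$ and $G_j$.

Otherwise $G \cong W_\kappa$ with $\kappa \geq 4$. If $\kappa \geq 5$, take
$P \cong W_4$. If $\kappa=4$, then $|Q|>2$, because $|Q|=2$ gives the
hyperelliptic involution of $F_3$. So two of the four generating involutions
have different images in $Q$, both nontrivial. Take $P \cong W_3$ containing
these two.
\end{proof}

\section{Undistorted centralizers}\label{undistorted}

\begin{prop} \label{prop:two}
Suppose $G = P \ast B$, where $P = M \times H$ with $M$ finite and nontrivial
and $H \leq F$. Suppose that $B$ either has the same form $M' \times H'$ or
is an infinite cyclic group $\langle t \rangle$. Then $C(Q)$ is undistorted
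in $Out(F)$.
\end{prop}

\begin{proof}
In the first case let $\Lambda = Aut(H) \times Aut(H')$ act on $G$ factor by
factor, fixing $M$ and $M'$. In the second let $\Lambda = H \rtimes Aut(H)$,
where $(u,\alpha)$ fixes $M$, acts on $H$ by $\alpha$, and sends $t$ to $tu$.
By the Fouxe-Rabinovitch generators (see \cite{g}), a subgroup of index at
most $2$ in $Out(G)$ is represented by $Aut(P) \times Aut(B)$ in the first
case and by $P \rtimes Aut(P)$ in the second. As $Aut(H)$ has finite index in
$Aut(P)$, and likewise for $H'$, the image of $\Lambda$ has finite index in
$Out(G)$. Since $\Lambda \leq Aut(G,F)$, Lemma \ref{lem:identify} gives a
homomorphism $\lambda : \Lambda \to C(Q)$ with finite index image.

Let $S$ be the Bass-Serre tree of $P \ast B$ in the first case, and of the
HNN extension of $P$ with stable letter $t$ in the second. Let $e$ be the
edge from the vertex $P$ to the vertex $B$ or $tP$. The tree $S$ is a free
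splitting of $F$. Let $\Gamma \leq Out(F)$ consist of the elements which
preserve $S$ and act trivially on $S/F$. Stabilizers of free splittings are
finitely generated and undistorted \cite{hm}, and hence so is $\Gamma$. Each
$\theta \in \Lambda$ induces the automorphism $ge \mapsto \theta(g)e$ of $S$,
so $\lambda(\Lambda) \leq \Gamma$.

Since edge stabilizers are trivial, each element of $\Gamma$ has a unique
representative $\theta \in Aut(F)$ whose associated automorphism $h$ of $S$
fixes $e$. In the first case send this element to
$(\theta|_H, \theta|_{H'})$. In the second case the edge $t^{-1}e$ ends at
the vertex $P$, so $h(t^{-1}e) = u^{-1}t^{-1}e$ for a unique $u \in H$, and
we send the element to $(u,\theta|_H)$. This defines a homomorphism
$\Gamma \to \Lambda$ which is a left inverse of $\lambda$. Thus
$\lambda(\Lambda)$ is a retract of $\Gamma$, and is undistorted.
\end{proof}

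Let $\Sigma$ be a compact orientable surface with nonempty boundary and
$\pi_1(\Sigma)=F$, and let $Mod(\Sigma) \leq Out(F)$ be the mapping class
group of its interior. When the boundary is connected, the next lemma is the
theorem of Hamenst\"{a}dt and Hensel \cite{hh}. We reduce the general case
to theirs.

\begin{lem} \label{lem:surface}
The group $Mod(\Sigma)$ is undistorted in $Out(F)$.
\end{lem}

\begin{proof}
Let $\gamma_1, \ldots, \gamma_b \in F$ represent the boundary components,
with $b \geq 2$. Glue a sphere with $b+1$ holes to $\Sigma$ to get an
orientable surface $\hat\Sigma$ with connected boundary. Its fundamental
group is $\hat F = F \ast \langle t_2, \ldots, t_b \rangle$, and that of the
added piece is generated by $\gamma_1$ and the $t_i\gamma_it_i^{-1}$.

For $\theta \in Aut(F)$ and $g_1, \ldots, g_b \in F$, let $[\theta; g_i]$ be
the automorphism of $\hat F$ which extends $\theta$ and sends $t_i$ to
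$g_1t_ig_i^{-1}$. Then
\begin{equation} \label{eq:compose}
[\sigma; e_i] \circ [\theta; g_i] = [\sigma\theta; \sigma(g_i)e_i].
\end{equation}
Fix triples $\tau_i$ in $\partial F$ such that $\tau_i$ contains both ends of
the axis of $\gamma_i$. By (\ref{eq:center}) and (\ref{eq:compose}), the
length of $[\theta; c(\theta\tau_i)]$ in $Aut(\hat F)$ is
$\preceq \ell_{Aut(F)}(\theta)$.

It suffices to consider $\phi \in Mod(\Sigma)$ fixing each boundary
component. Let $L = \ell_{Out(F)}(\phi)$, and choose a representative
$\theta$ with $\ell_{Aut(F)}(\theta) \preceq L$. The center of $\theta\tau_i$
lies on the axis of $\theta(\gamma_i)$, which is a conjugate of $\gamma_i$.
So there are elements $e_i$ of bounded length such that
$g_i = c(\theta\tau_i)e_i$ satisfies $\theta(\gamma_i)=g_i\gamma_ig_i^{-1}$.
By (\ref{eq:compose}), $\hat\theta = [\theta;g_i]$ has length $\preceq L$.

Now $\hat\theta$ conjugates the fundamental group of the added piece by
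$g_1$, and so fixes the conjugacy class of $\partial\hat\Sigma$. By the
Dehn-Nielsen-Baer theorem it represents an element of $Mod(\hat\Sigma)$,
whose length there is $\preceq L$ by \cite{hh}. This element fixes each
oriented curve $\gamma_i$ and restricts to $\phi$ on $\Sigma$. Stabilizers of
multicurves are undistorted in mapping class groups \cite{mm}, and
restriction to $\Sigma$ is a homomorphism. Hence
$\ell_{Mod(\Sigma)}(\phi) \preceq L$.
\end{proof}

\begin{prop} \label{prop:geometric}
If $G \cong F_2$ or $G \cong W_3$, then $C(Q)$ is undistorted in $Out(F)$.
\end{prop}

\begin{proof}
The group $G$ is the fundamental group of a one-holed torus, or of a disk
with three cone points of order $2$. In either case the mapping classes have
finite index in $Out(G)$, which is $GL_2(\Z)$ or $PGL_2(\Z)$. The cover
corresponding to $F$ is a surface $\Sigma$ with deck group $Q$. An element of
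$C(Q)$ whose image in $Out(G)$ is a mapping class is induced by a lift of
that mapping class to $\Sigma$. So the centralizer of $Q$ in $Mod(\Sigma)$
has finite index in $C(Q)$. It is undistorted in $Mod(\Sigma)$ by \cite{rs},
and Lemma \ref{lem:surface} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Under either hypothesis $\kappa(G) \geq 2$, and each Grushko factor is
infinite cyclic or has the form $M \times H$ of Proposition \ref{prop:two}.
If $\kappa(G)=2$ or $G \cong W_3$, apply Proposition \ref{prop:two} or
\ref{prop:geometric}. Otherwise apply Theorem \ref{thm:out}.
\end{proof}

\begin{cor} \label{cor:examples}
\
\begin{enumerate}
\item For $n \geq 3$, the involution inverting exactly one element of a basis
has undistorted centralizer in $Out(F_n)$. The involution inverting exactly
two has exponentially distorted centralizer.
\item Let $N$ be a proper normal subgroup of finite index in $F_m$. The
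subgroup of $Out(N)$ induced by the automorphisms of $F_m$ which preserve $N$
is undistorted if $m=2$, and is exponentially distorted if $m \geq 3$.
\item For $n \geq 4$, the palindromic automorphism group $\Pi A_n$, which is
the centralizer of $\iota$ in $Aut(F_n)$, is exponentially distorted in
$Aut(F_n)$.
\end{enumerate}
\end{cor}

\begin{proof}
If $k$ basis elements are inverted and the rest are fixed, then
$G \cong (\Z/2 \times F_{n-k}) \ast W_k$, and (1) follows from Theorem
\ref{thm:prime}. For (2), apply the same theorem with $F=N$ and $G=F_m$. The
subgroup in question contains $C(Q)$ with finite index, by Lemma
\ref{lem:identify}.

For (3), let $Q$ be generated by $\iota$. The group $\tC(Q)$ permutes the
finitely many $F$-conjugacy classes of involutions in $G$, and $\iota$ fixes
no nontrivial element of $F$. So $\Pi A_n \to C(Q)$ is injective with finite
index image, and Theorem \ref{thm:upper} gives the upper bound. For the lower
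bound, choose $P \cong W_4$ containing $\iota$ in the proof of Theorem
\ref{thm:criterion}. Then the elements $\tau_{w_j}|_F$ lie in $\Pi A_n$, and
Lemma \ref{lem:short} bounds their lengths in $Aut(F_n)$.
\end{proof}

The embeddings $Out(F_m) \to Out(F_n)$ which Bridson and Vogtmann \cite{bv2}
obtain from abelian covers have finite index image in subgroups of the kind
described in (2). They are therefore exponentially distorted for all
$m \geq 3$.

\end{document}
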